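\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\I}{\mathcal{I}}
\newcommand{\hh}{\binom{h}{2}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Whiskers and almost all Cohen-Macaulay graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the typical structure of Cohen-Macaulay graphs of a given height. Among the unmixed edge ideals of height $h$, all but an exponentially small proportion arise by partitioning a graph into cliques and attaching one whisker to each clique. Thus almost every unmixed edge ideal is Cohen-Macaulay over every field, and Villarreal's whisker construction, in its clique form, produces almost every Cohen-Macaulay graph. The same holds when the Krull dimension is also prescribed and is at least $Ch/\log h$. We deduce an asymptotic formula for the number of Cohen-Macaulay edge ideals of height $h$.
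\end{abstract}

\maketitle

\section{Introduction} \label{s.intro}

Let $G$ be a simple graph without isolated vertices, and let $\I(G)$ be its edge ideal in the polynomial ring $R$ on the vertices of $G$. The \textbf{height} $h$ of $G$ is the height of $\I(G)$, which is the smallest size of a vertex cover. The \textbf{dimension} $d$ of $G$ is $\dim R/\I(G)$, which is the largest size of an independent set. The graph is \textbf{unmixed}, or \textbf{well-covered} \cite{P}, if all its minimal vertex covers have size $h$. It is \textbf{Cohen-Macaulay} if $R/\I(G)$ is. Cohen-Macaulay graphs are unmixed, and unmixed graphs satisfy $d\le h$. Up to isomorphism, there are therefore finitely many of each height.

The basic source of examples is Villarreal's theorem \cite{V}: attaching a pendant edge, or whisker, to every vertex of a graph produces a Cohen-Macaulay graph. Francisco and H\`a \cite{FH} studied which other configurations of whiskers give sequentially Cohen-Macaulay graphs; see also \cite{BFHV}. Woodroofe \cite{W} and Cook and Nagel \cite{CN} allowed a whisker to be attached to a whole clique.

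\begin{definition}
Let $\pi$ be a partition of the vertices of a graph $H$ into cliques. Form $H^\pi$ by adding, for each block of $\pi$, a new vertex whose neighborhood is that block. A graph isomorphic to some $H^\pi$ is \textbf{clique-whiskered}.
\end{definition}

The independence complex of $H^\pi$ is pure and vertex decomposable \cite{CN}, so $H^\pi$ is Cohen-Macaulay over every field. Converses are known in special classes. The Cohen-Macaulay trees \cite{V} and chordal graphs \cite{HHZ} are clique-whiskered. So are the connected unmixed graphs of girth at least six other than the seven-cycle \cite{FHN}. In general, however, unmixedness is coNP-complete \cite{CS} and Cohen-Macaulayness depends on the field \cite{K}, and Francisco and H\`a regard a classification of all Cohen-Macaulay graphs as intractable. For counts, we know only of computer censuses such as \cite{VT}.

We show that a classification exists once an exponentially small proportion of graphs is set aside. Graphs are counted up to isomorphism, and logarithms have base two. For a set partition $\pi$, let $e(\pi)$ be the number of pairs that lie in a common block. Our first main result is:

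\medskip
\noindent{\bf Theorem~\ref{t.height}.} There is $c>0$ such that, for large $h$, all but a proportion $2^{-ch}$ of the unmixed graphs of height $h$ are clique-whiskered. Over any field, the number of Cohen-Macaulay graphs of height $h$ is
\[ (1+o(1))\,\frac{2^{\hh}}{h!}\sum_{\pi}2^{-e(\pi)} \;=\; 2^{\hh-(1+o(1))h\sqrt{2\log h}}, \]
where $\pi$ runs over the partitions of $\{1,\dots,h\}$.
\medskip

The exponential rate is optimal up to the value of $c$ (Example~\ref{e.sharp}). Our second main result fixes the dimension as well.

\medskip
\noindent{\bf Theorem~\ref{t.dim}.} There are $c,C>0$ such that, for large $h$ and $Ch/\log h\le d\le h$, all but a proportion $2^{-ch}$ of the unmixed graphs of height $h$ and dimension $d$ are clique-whiskered.
\medskip

The unmixed graphs with $d=h$ are the very well-covered graphs, studied algebraically in \cite{CRT}. Almost all of these are thus exactly Villarreal's graphs.

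These theorems are in the spirit of the results that almost all triangle-free graphs are bipartite \cite{EKR} and almost all perfect graphs are generalized split graphs \cite{PS}. The general theory of such results, for instance \cite{ABBM}, concerns hereditary classes. It does not apply here, since by Villarreal's theorem every graph is an induced subgraph of a Cohen-Macaulay graph.

Our approach splits $G$ into a maximal independent set $I$ and a graph $H$ on $h$ vertices. Unmixedness says that every independent set of $H$ can be completed to one with exactly as many vertices as it has neighbors in $I$. In Section~\ref{s.many} we use this to show that $H$ must usually be close to a random graph. Section~\ref{s.random} finds independent sets in such an $H$ that leave almost no room for completion. Section~\ref{s.whiskers} turns this into the statement that each vertex of $H$ has just one neighbor in $I$. The borrowed tools are the Kleitman-Winston algorithm \cite{KW}, the regularity lemma \cite{KS}, Janson's inequality \cite{JLR}, and the deletion argument of R\"odl and Ruci\'nski \cite{RR}.

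\section{Preliminaries} \label{s.prelims}

We write $[h]=\{1,\dots,h\}$ and let $\alpha(G)$ be the independence number. The set of vertices with a neighbor in $S$ is $N(S)$, and $N[v]=N(v)\cup\{v\}$. We identify a vertex set with the subgraph it induces. A \textbf{facet} is a maximal independent set. We write $\ent$ for the binary entropy function; for $x\le 1/2$, an $n$-set has at most $2^{\ent(x)n}$ subsets of size at most $xn$. Throughout, $h$ is sufficiently large.

In the next three lemmas $G$ is unmixed of height $h$ and dimension $d$, without isolated vertices. The first is due to Berge \cite{B}.

\begin{lemma} \label{l.berge}
Every independent set $J$ satisfies $|N(J)|\ge|J|$. In particular $d\le h$, and every facet can be matched into its complement.
\end{lemma}

\begin{proof}
Use induction on $|J|$. Let $F$ be a facet containing a neighbor of $J$, so that $J\not\subset F$. Since $(F\setminus N(J))\cup J$ is independent, $|F\cap N(J)|\ge|J\setminus F|$. The set $F\cap N(J)$ is disjoint from $N(J\cap F)$, which has at least $|J\cap F|$ elements by induction. The matching exists by Hall's theorem.
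\end{proof}

Fix a facet $I$, and put $H=G\setminus I$ and $N_I(S)=N(S)\cap I$. Call an independent set $J\subset H$ \textbf{tight} if $|N_I(J)|=|J|$.

\begin{lemma} \label{l.complete}
Let $S\subset H$ be independent. Then $|N_I(S)|\ge|S|$, and there is a tight set $J\supset S$ with $N_I(J)=N_I(S)$. The set $J\cup(I\setminus N(S))$ is a facet.
\end{lemma}

\begin{proof}
Extend the independent set $S\cup(I\setminus N(S))$ to a facet $F$, and let $J=F\setminus I$. Then $F\cap I=I\setminus N(S)$, so $N_I(J)=N_I(S)$. Since $|F|=|I|$, we get $|J|=|N_I(S)|$.
\end{proof}

We call $J$ a \textbf{completion} of $S$. Note that $|N_I(v)|\le\alpha(H)$ for every $v\in H$. The next lemma confines the neighborhoods of tight sets.

\begin{lemma} \label{l.confine}
Let $A\subset H$, and let $s\ge1$ be an integer. There is $E\subset I$ with $|E|\le2|A|$ such that $|N_I(J)\setminus E|\le2s-1$ for every tight set $J$ with $|J\setminus A|\le s$.
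\end{lemma}

\begin{proof}
Let $J$ be such a set and let $Z\subset A$. Applying Lemma~\ref{l.complete} to $J\cap Z$ gives
\[ |N_I(J)\setminus N_I(Z)|\le|J|-|J\cap Z|\le|(J\cap A)\setminus Z|+s. \]
Start with $Z=\emptyset$. While some such $J$ has $|(J\cap A)\setminus Z|\ge s$, add $J\cap A$ to $Z$. At each step $N_I(Z)$ grows at most twice as much as $Z$. At the end take $E=N_I(Z)$.
\end{proof}

We now count the clique-whiskered graphs. A map $\pi:[h]\to[d]$ gives a partition into fibers. Put
\[ w(h,d)=\sum_{\pi:[h]\to[d]\text{ onto}}2^{\hh-e(\pi)}. \]

\begin{lemma} \label{l.count}
The graph $H^\pi$ determines the pair $(H,\pi)$ up to isomorphism. Hence there are at least $w(h,d)/(h!\,d!)$ clique-whiskered graphs of height $h$ and dimension $d$. For $1\le d\le h$,
\[ \log w(h,d)=\hh+h\log d-\frac{h^2}{2d}+O(h). \]
\end{lemma}

\begin{proof}
If $N[u]$ is a clique of $H^\pi$, then it consists of one block and its new vertex. These cliques are therefore determined by the graph. Two vertices with the same closed neighborhood are exchanged by an automorphism, which proves the first claim.

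By convexity, $e(\pi)\ge h^2/(2d)-h/2$. A map whose fiber sizes differ by at most one has $e(\pi)\le h^2/(2d)$. There are at least $d^h/4^h$ such maps, since they account for the largest of at most $4^h$ multinomial coefficients.
\end{proof}

\section{Unmixed graphs with many vertex covers} \label{s.many}

In this section we show that few unmixed graphs have exponentially many facets. We also show that the remaining graphs are nearly determined by $H$. We begin with two lemmas on arbitrary graphs.

\begin{lemma} \label{l.branch}
Let $K$ be a graph with $\alpha(K)\le d$. Let $0<p\le1$ and $\lambda=\max\{2-p,5/3\}$. A random subset of $K$, containing each vertex independently with probability $p$, contains an independent $d$-set with probability at most $p^d\lambda^{|K|-d}$.
\end{lemma}

\begin{proof}
If all degrees are at most one, the probability is $0$ or $p^d(2-p)^{|K|-d}$. Otherwise choose $u$ of degree at least two. Induction applied to $(K\setminus u,d)$ and $(K\setminus N[u],d-1)$ gives the bound $p^d\lambda^{|K|-d}(\lambda^{-1}+\lambda^{-2})$, and $\lambda^{-1}+\lambda^{-2}\le1$.
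\end{proof}

\begin{lemma} \label{l.chrom}
Uniformly for $\chi\le x\le h$, at most $2^{\binom x2-\chi^2/2+o(h^2)}$ graphs on $[x]$ have chromatic number $\chi$.
\end{lemma}

\begin{proof}
Fix a small $\delta>0$ with $1/\delta$ an integer. We may assume $x\ge\delta h$. Take a $\delta'$-regular partition into $t\ge1/\delta$ equal parts and an exceptional set, where $\delta'$ is small in terms of $\delta$. Join two parts if they form an irregular pair or have density above $1-\delta$. If the resulting graph on the parts has chromatic number $q$, it has at least $\binom q2$ edges.

Split its color classes into at most $q+\delta t$ groups of at most $1/\delta$ parts each. In each group, apply the embedding lemma \cite{KS} to the complement graph. We can remove independent transversals until less than a proportion $\delta$ of each part remains. Coloring the remaining vertices individually gives $\chi\le qx/t+3\delta x$.

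So at least $\chi^2/2-O(\delta)x^2$ vertex pairs lie between parts of density above $1-\delta$. These pairs can be filled in at most $2^{\ent(\delta)x^2}$ ways, and there are $2^{O(x)}$ choices for the partition and its dense pairs. Now let $\delta\to0$.
\end{proof}

\begin{theorem} \label{t.many}
For each $\theta>0$ there is $c>0$ with the following property. On a fixed set $V$ of $h+d\le2h$ vertices, at most $2^{\hh-ch^2}$ unmixed graphs of dimension $d$ have more than $2^{\theta h}$ facets.
\end{theorem}

\begin{proof}
Fix a small $\delta>0$ and a large integer $M$, depending on $\theta$. Let $G$ be one of the graphs to be counted. Call $K\subset V$ \emph{thin} if it contains a facet of $G$ and has maximum degree at most $\delta h$. Let $y$ be the maximum of $|K|-d$ over thin sets.

The facets are covered by $h^{O(1)}$ thin sets. Indeed, given a facet $F$, start with $K=V$. While $K$ has a vertex of degree above $\delta h$, take the first such vertex $u$. Delete $u$ if $u\notin F$, and delete $N(u)$ if $u\in F$. The second case occurs at most $2/\delta$ times, and the vertices at which it occurs determine the final set.

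A thin set has a vertex cover of size at most $y$, so it contains at most $2^y$ facets. Hence $y\ge\theta h/2$.

For $q\ge1$ put $\lambda_q=\max\{2-2^{-q},5/3\}$. An independent set of size at least $d-M$ becomes a facet after adding at most $M$ vertices. By Lemma~\ref{l.branch} and a union bound, for $q\le M$ and $D\subset V$, a random $2^{-q}$-subset of $D$ contains such an independent set with probability at most
\begin{equation} \label{e.prob}
h^{O(1)}\,2^{-qd}\lambda_q^{\,y}.
\end{equation}

We describe $G$ by a short string of bits. The vertex sets used below, their order, and the cases that occur can be recorded in $O(h\log h)$ bits. Choose a thin set $K$ of size $d+y$ and a facet $I\subset K$. The graph on $K$ takes $O(\ent(\delta))h^2$ bits. Let $D$ be the set on which $G$ has been described so far, initially $K$, and let $f=|D\setminus I|$.

\emph{First phase.} Suppose $V\setminus D$ contains an independent $M$-set. Choose one, $S$, with $|N_I(S)|$ minimal, and let $J$ be a completion of $S$.

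If $|J\setminus D|\le\delta h$, record the intersection of the facet $J\cup(I\setminus N(S))$ with $D$. This set has at least $d-\delta h$ vertices and no edges to $S$. So we can add $S$ to $D$ using $M(f+\delta h)+2h$ bits.

If $|J\setminus D|>\delta h$, then by minimality every $M$-subset of $J\setminus D$ has neighborhood $N_I(S)$ in $I$. Each vertex of $N_I(S)$ is thus nonadjacent to fewer than $M$ vertices of $J\setminus D$. Hence there are $M$ vertices of $J\setminus D$ each of which misses at most $2M/\delta$ vertices of $N_I(S)$. We add these to $D$ using $Mf+h+O(\log h)$ bits.

We repeat this until $X=V\setminus D$ has $\alpha(X)<M$.

\emph{Second phase.} Let $\chi$ be the chromatic number of $X$, and fix an optimal coloring. By Lemma~\ref{l.chrom}, the graph on $X$ takes $\binom{|X|}2-\chi^2/2+o(h^2)$ bits. Let $S$ be a color class, of size $q<M$. A facet containing $S$ has fewer than $M$ vertices in $X$. So the common nonneighbors of $S$ in $D$ contain an independent set of size at least $d-M$. By \eqref{e.prob}, the edges between $S$ and $D$ take at most $qf+y\log\lambda_q+O(\log h)$ bits.

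The total length is at most
\[ \hh-\frac{y^2}2-\frac{\chi^2}2+y\sum_S\log\lambda_{|S|}+O\Big(\ent(\delta)+\frac1M\Big)h^2+o(h^2), \]
where $S$ runs over the color classes. If $\chi\le y/4$, the three terms after $\hh$ sum to at most $-y^2/4$. Otherwise at least half of the classes have size at most $16/\theta$. Then $\sum_S\log\lambda_{|S|}\le(1-\kappa)\chi$ for some $\kappa=\kappa(\theta)>0$, and the three terms sum to at most
\[ -(y-\chi)^2/2-\kappa y\chi\le-\kappa y^2/4. \]
Since $y\ge\theta h/2$, a suitable choice of $\delta$ and $M$ finishes the proof.
\end{proof}

\begin{lemma} \label{l.few}
Fix a graph $H$ on $[h]$ and a disjoint set $I$ of size $d\le h$. At most $2^{\theta h^2+o(h^2)}$ unmixed graphs $G$ on $[h]\cup I$ have $I$ as a facet, $G\setminus I=H$, and at most $2^{\theta h}$ facets.
\end{lemma}

\begin{proof}
Group the vertices of $H$ into classes by their neighborhoods in $I$, and order the classes by increasing size of that neighborhood. There are $2^{O(h\log h)}$ possibilities for these data. We describe the neighborhoods in order. Classes with more than $\sqrt h$ vertices take at most $h^{3/2}$ bits in total.

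Let $v$ lie in a smaller class, and let $J$ be a completion of $\{v\}$. Every vertex of $J$ lies in the class of $v$ or an earlier one. Removing the class of $v$ from the facet $J\cup(I\setminus N(v))$ leaves an independent set of size at least $d-\sqrt h$ in the graph already described. This set determines $N_I(v)$. There are at most $2^{\theta h+o(h)}$ such sets, because each extends to a facet of $G$.
\end{proof}

\section{Independent sets in random graphs} \label{s.random}

We next collect properties that hold for all but very few graphs $H$ on $[h]$. In this section neighborhoods are taken in $H$.

Call a vertex \textbf{bad} if its degree differs from $h/2$ by more than $h/100$. Call a pair \textbf{bad} if, for one of its orderings $(v,z)$, we have $|N(z)\setminus N[v]|<0.24h$. Let $A(H)$ be a smallest set that contains every bad vertex and meets every bad pair.

\begin{lemma} \label{l.planted}
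There is an absolute constant $0<c_0<1$ with the following property. Let $\pi$ be a partition of $[h]$ with blocks of size at most $h/10^4$. Choose $H$ uniformly among the graphs in which all blocks are cliques.
\begin{enumerate}
\item[(i)] For $1\le a\le h/10^4$, we have $\Pr(|A(H)|\ge a)\le2^{-c_0ah}$.
\item[(ii)] A permutation moving $t$ points is an automorphism of $H$ with probability at most $2^{-th/15}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $|A(H)|\ge a$, there are $j=\lceil a/2\rceil$ disjoint bad vertices or pairs. There are at most $h^{2j}$ choices for them. For each one, ignore the edges to the chosen vertices and to the blocks of its own members. This ignores at most $h/1000$ vertices. The remaining edges are independent and are disjoint for different members of the family. Chernoff's inequality gives probability $2^{-\Omega(jh)}$.

(ii) For the permutation $\sigma$, choose $Y$ of size $\lceil t/11\rceil$ with $\sigma(Y)\cap Y=\emptyset$. For each $v\in Y$, at least $3h/4$ vertices $x$ lie outside $Y\cup\sigma^{-1}(Y)$ and outside the block of $v$. Whether $vx$ is an edge must agree with the pair $\{\sigma v,\sigma x\}$, which avoids $Y$.
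\end{proof}

From now on a random graph is uniformly distributed.

\begin{lemma} \label{l.janson}
Let $u$ be large and $2\le r\le1.8\log u$. Let $\mathcal S$ consist of a proportion $\rho$ of the $r$-subsets of $[u]$. In a random graph on $[u]$, the number of independent members of $\mathcal S$ is at least half its mean, except with probability $\exp(-\rho u^2/(24r^4))$.
\end{lemma}

\begin{proof}
Put $\nu=\binom ur2^{-\binom r2}$, so that the mean is $\mu=\rho\nu$. Janson's inequality \cite[Theorem 2.14]{JLR} bounds the probability by $\exp(-\mu^2/(8\overline\Delta))$. Here $\overline\Delta$ sums the probability that $S$ and $S'$ are both independent, over ordered pairs in $\mathcal S$ with $|S\cap S'|\ge2$. We have
\[ \overline\Delta\le\mu\nu\sum_{j=2}^r\big(r^22^{(j-1)/2}/u\big)^j\le3\mu\nu r^4/u^2. \]
Indeed, the terms with $3\le j\le30$ are $u^{-3+o(1)}$, and each later term is at most $u^{-0.09j}$.
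\end{proof}

For a real number $b\ge\log^3h$, put
\[ \gamma=b/h,\qquad r=\lceil\tfrac32\log(1/\gamma)\rceil,\qquad t=\gamma^{1.05}h. \]
A \textbf{test} consists of an integer $j$ and a list of at most $2h$ sets $T_i\subset[h]$ with $\sum_i\min\{h,|T_i|\log h\}\le\sqrt\gamma\,h^2$. A set \textbf{passes} the test if it meets at least $j$ of the $T_i$. There are $2^{O(\sqrt\gamma h^2)}$ tests.

\begin{definition} \label{d.typical}
The graph $H$ is \textbf{$b$-typical} if $|A(H)|\le b$, $\alpha(H)\le3\sqrt\gamma\,h$, and the following holds. Let $P\subset[h]$ have at least $h/3$ elements, and consider a test passed by at least a third of the $r$-subsets of $P$. Then some independent $r$-set $S\subset P$ passes the test and has this property: among the vertices outside $S$ with at least $0.44|P|$ neighbors in $P$, at most $3t$ have no neighbor in $S$.
\end{definition}

\begin{theorem} \label{t.typical}
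There is $\eta_0>0$ such that, for $\log^3h\le b\le\eta_0h$, a random graph on $[h]$ fails to be $b$-typical with probability at most $2^{-c_0bh/2}$.
\end{theorem}

\begin{proof}
Lemma~\ref{l.planted} and a union bound handle the first two conditions. For the third, put $m=\lceil\gamma^{0.1}h\rceil$. Then $m\ge h^{0.9}$ and $r\le1.8\log m$. We use two events, each of which fails with probability at most $2^{-bh}$.

\emph{The first event.} For every $P$ there is a graph $\Gamma_P$ with at most $3r^2bh$ edges such that at most $2\mu_P$ independent $(r+1)$-subsets of $P$ span no edge of $\Gamma_P$. Here $\mu_P=\binom{|P|}{r+1}2^{-\binom{r+1}2}$.

Suppose this fails for $P$, and let $q=\lceil2bh\rceil$. Choosing one set at a time, we find at least $(2\mu_P)^q$ sequences of $q$ independent $(r+1)$-subsets of $P$ with no pair of vertices in common. The expected number of such sequences is at most $\mu_P^q$. Markov's inequality and a union bound over $P$ give the claim.

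\emph{The second event.} Consider an $m$-set $U$, a test, and a graph $\Gamma$ with at most $3r^2bh$ edges. Let $\mathcal S(U)$ consist of the $r$-sets $S\subset U$ such that:
\begin{enumerate}
\item[(a)] $S$ passes the test and spans no edge of $\Gamma$;
\item[(b)] at most $t$ vertices of $U$ are $\Gamma$-adjacent to $S$;
\item[(c)] at most $t$ vertices outside $U$ have at least $0.4m$ neighbors in $U$ but none in $S$.
\end{enumerate}
The event says that whenever $\mathcal S(U)$ contains a proportion $\rho\ge1/10$ of the $r$-subsets of $U$, it has at least $\rho\nu/2$ independent members, where $\nu=\binom mr2^{-\binom r2}$.

The family $\mathcal S(U)$ does not depend on the edges of $H$ inside $U$. We may therefore condition on the other edges and apply Lemma~\ref{l.janson}. Each triple fails with probability $\exp(-\Omega(\gamma^{0.2}h^2/r^4))$, and there are $2^{O(\sqrt\gamma h^2)}$ triples. This gives the claim for small $\eta_0$.

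Now assume both events. Fix $P$ and a test as in Definition~\ref{d.typical}, and let $\Gamma=\Gamma_P$. Choose a random $m$-set $U\subset P$ and then a random $r$-set $S\subset U$. The set $S$ passes the test with probability at least $1/3$, and it spans an edge of $\Gamma$ with probability $O(r^4\gamma)$. The number in (b) has mean $O(r^3\gamma m)=O(r^3\gamma^{0.05})t$. The number in (c) has mean at most $0.6^rh\le\gamma^{0.05}t$.

Call $U$ \emph{faithful} if every vertex with at least $0.44|P|$ neighbors in $P$ has at least $0.4m$ neighbors in $U$. This fails with probability at most $he^{-\Omega(m)}$. So with probability at least $0.3$, the set $U$ is faithful and $S\in\mathcal S(U)$. Those $U$ with $\rho<1/10$ contribute at most $0.1$ to this probability. Hence the number of independent members of $\mathcal S(U)$, counted as zero for unfaithful $U$, has mean at least $\nu/10$.

Consider the pairs $(S,z)$ for which $S\cup\{z\}$ is an independent $(r+1)$-subset of $U$ spanning no edge of $\Gamma$. By the first event, their mean number is at most $2m2^{-r}\nu=O(\gamma^{0.55})t\nu$. So for some faithful $U$, some independent $S\in\mathcal S(U)$ lies in at most $t$ such pairs. Together with (b) and (c), this gives the bound $3t$.
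\end{proof}

\begin{lemma} \label{l.extra}
Except with probability $2^{-h^{1.1}}$, a random graph $H$ on $[h]$ has the following properties.
\begin{enumerate}
\item[(i)] Every set of at least $h^{0.95}$ vertices contains an independent set of size at least $1.7\log h$.
\item[(ii)] Among any $h^{0.95}$ or more disjoint pairs of vertices, there are at least $(\log h)/100$ with no edges between different pairs.
\item[(iii)] $|\Aut(H)|\le2^{\sqrt h}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{l.janson} and a union bound.

For (ii), fix $q\ge h^{0.9}$ disjoint pairs. Two of them have no edge between them with probability $1/16$, and these events are independent. Except with probability $e^{-\Omega(q^2)}$, one pair therefore has no edge to at least $q/20$ of the others. Take a union bound over the at most $h^{2q}$ families and iterate, noting that $20^{(\log h)/100}<h^{0.045}$.

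For (iii), Lemma~\ref{l.planted}(ii) lets us assume that every automorphism moves fewer than $h^{0.4}$ points. A random element of a permutation group moves on average at least half of the points moved by the group. So $\Aut(H)$ moves fewer than $2h^{0.4}$ points.
\end{proof}

\section{Whiskers and unmixed graphs} \label{s.whiskers}

This section is devoted to the following estimate.

\begin{theorem} \label{t.technical}
There is $c>0$ such that, for large $h$ and all $d\le h$, the number of unmixed graphs of height $h$ and dimension $d$ that are not clique-whiskered is at most
\[ \frac1{h!\,d!}\Big(2^{-ch}\,w(h,d)+2^{\hh-ch\log h}\,d^h\Big). \]
\end{theorem}

We choose $\eps>0$ small in terms of $c_0$, then $\eta\le\eta_0$ small in terms of $\eps$, and then $h$ large. Call a vertex of $G$ \textbf{heavy} if its degree exceeds $\eps h$.

Fix a $d$-set $I$ disjoint from $[h]$. A \textbf{marked graph} is an unmixed graph $G$ on $[h]\cup I$, without isolated vertices, in which $I$ is a facet with the least possible number of heavy vertices. For a marked graph we write $H=G\setminus I$, $A=A(H)$ and $a=|A|$. We let $Q$ be the set of heavy vertices of $I$.

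To bound a number of isomorphism classes, it suffices to count their marked graphs with weight $|\Aut(G,I)|/(h!\,d!)\le1$. Call a set of marked graphs \textbf{negligible} if it has at most $2^{\hh-3h\log h}$ members. Negligible sets are absorbed by the second term in Theorem~\ref{t.technical}.

We shall use one consequence of the definition of $A$ repeatedly. Let $P$ be obtained by deleting at most $h/100$ vertices from $[h]$, or from $[h]\setminus N[v]$ for some $v\in[h]\setminus A$. Then $|P|\ge h/3$, and every vertex of $[h]\setminus A$, other than $v$ in the second case, has at least $0.44|P|$ neighbors in $P$.

\begin{lemma} \label{l.reduce}
Outside a negligible set, $H$ is $(\log^3h)$-typical and has the properties in Lemma~\ref{l.extra}.
\end{lemma}

\begin{proof}
Let $\log^3h\le b\le\eta h$. We first show that a $b$-typical graph $H$ occurs in at most $2^{c_0bh/10}$ marked graphs. Put $s=\lfloor3t\rfloor+r+1$. Below, $\delta$ denotes quantities that can be made arbitrarily small by taking $\eta$ small and $h$ large. For example, $s\log(h/s)\le\delta b$.

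For $v\in[h]\setminus A$, apply Definition~\ref{d.typical} to $P=[h]\setminus N[v]$ with a trivial test. A completion $J$ of $S\cup\{v\}$ has $|J\setminus A|\le s$. By Lemma~\ref{l.confine}, there is $E\subset I$ with $|E|\le2b$ such that every $v\in[h]\setminus A$ has fewer than $2s$ neighbors in $I\setminus E$.

Next we bound $Q$. Choose $Q'\subset Q$ of size $\min\{|Q|,\lceil4b\rceil\}$. List the neighborhoods in $[h]$ of the vertices of $Q'$ and of the heavy vertices of $A$. Each has size at least $\eps h/2$, since $|N_I(z)|\le\alpha(H)\le3\sqrt\gamma h$ for $z\in H$. By Markov's inequality, at least half of the $r$-subsets of $[h]$ miss at most $12b(1-\eps/2)^r\le\delta b$ of the listed sets.

Take $S$ from Definition~\ref{d.typical} for this test, and let $J$ be a completion. Then
\[ |Q'|-\delta b\le|N_I(S)|=|J|\le b+s, \]
so $Q'=Q$. The facet $J\cup(I\setminus N(S))$ has at most $s+\delta b$ heavy vertices. By the choice of $I$, we get $|Q|\le s+\delta b$.

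We can now describe the edges between $[h]$ and $I$. The sets $E$ and $Q$ take $2h$ bits. The neighborhoods of the vertices of $Q$ take $|Q|h$ bits, and those of $E\setminus Q$ take $2b\ent(\eps)h$ bits. The neighborhoods of the vertices of $A$ take $b\ent(3\sqrt\gamma)h$ bits. The remaining edges take $O(hs\log(h/s))$ bits. The total is at most $(2\ent(\eps)+\delta)bh\le c_0bh/10$, as claimed.

Let $b_i=2^i\log^3h$, and let $b_n$ be the last of these not exceeding $\eta h$. Apply Theorem~\ref{t.many} and Lemma~\ref{l.few} with $\theta=c_0\eta/8$. Together with Theorem~\ref{t.typical}, they show that the marked graphs for which $H$ is not $b_n$-typical form a negligible set.

For $1\le i\le n$, at most $2^{\hh-c_0b_ih/4+c_0b_ih/10}$ marked graphs have $H$ that is $b_i$-typical but not $b_{i-1}$-typical. Finally, at most $2^{\hh-h^{1.1}+c_0b_0h/10}$ have $H$ that is $b_0$-typical but fails Lemma~\ref{l.extra}. The sum of these bounds is negligible.
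\end{proof}

From now on $H$ satisfies Lemma~\ref{l.reduce}, and $b=\log^3h$. Then $r=(3/2-o(1))\log h$ and $3t<1$. So, for the sets $P$ described before Lemma~\ref{l.reduce}, Definition~\ref{d.typical} gives a set $S$ such that
\begin{equation} \label{e.star}
\text{a completion of $S$, respectively of $S\cup\{v\}$, adds only vertices of $A$.}
\end{equation}
Such a completion has at most $r+1+a\le2\log^3h$ vertices. Each of its vertices thus has at most $2\log^3h$ neighbors in $I$, and in particular this holds for every $v\in[h]\setminus A$.

A vertex of $A$ has at most $\alpha(H)=h^{1/2+o(1)}$ neighbors in $I$. So there are at most $3h\log^3h$ edges between $[h]$ and $I$, and the lists used below are valid tests. Also, the edges between $A$ and $I$ can be described in $o(ah)$ bits.

Let $A'$ consist of the vertices of $A$ with at most $2\log^3h$ neighbors in $I$. Call $u\in I$ \textbf{rare} if it has degree at most $h/\log^{10}h$ and no neighbor in $A'$. At most $\log^{14}h$ vertices of $I$ are not rare.

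Let $T$ be the set of $v\in[h]\setminus A$ with a rare neighbor. Choose one such neighbor $\rho(v)$ for each $v\in T$, and write $|T|=(1-\phi)h$. If $|P|\ge h/3$, then $\rho$ is injective on the part of a random $r$-subset of $P$ lying in $T$, with probability $1-o(1)$.

\begin{lemma} \label{l.heavy}
We have $|Q|\le\min\{1,2\phi\}\,r$.
\end{lemma}

\begin{proof}
List the fibers of $\rho$, and the neighborhoods in $[h]$ of the $O(\log^3h)$ heavy vertices of $A\cup I$. A random $r$-subset of $[h]$ meets all of these neighborhoods with probability $1-o(1)$. With probability at least $1/2$, it has at most $\min\{1,2\phi\}r$ elements outside $T$.

So there is an independent $r$-set $S$ satisfying \eqref{e.star} with
\[ n_0+r-|\rho(S\cap T)|\le\min\{1,2\phi\}r, \]
where $n_0$ is the number of listed neighborhoods that $S$ misses. Let $S\cup Z$ be a completion of $S$, with $Z\subset A'\setminus S$. The set
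\[ \rho(S\cap T)\cup Z\cup(I\setminus N(S)) \]
is independent. It has $d-r+|\rho(S\cap T)|$ vertices, of which at most $n_0$ are heavy. Extend it to a facet and use the choice of $I$.
\end{proof}

\begin{lemma} \label{l.fraction}
Outside a negligible set, $a\le(100/c_0)\log h$ and $\phi\le4\sqrt\eps$.
\end{lemma}

\begin{proof}
Put $M=2r+1$, and let $E_0$ be given by Lemma~\ref{l.confine} with $s=r+1$. By \eqref{e.star}, every $v\in[h]\setminus A$ has at most $M$ neighbors in $I\setminus E_0$. We claim that there is $E_1\subset I$ with $|E_1|\le M$ such that the vertices of $[h]\setminus A$ have on average at most $20$ neighbors in $I\setminus(E_0\cup E_1)$.

Suppose not. Draw $v_1,\dots,v_r$ independently from $[h]\setminus A$, and stop early if $|N_I(v_1,\dots,v_i)\setminus E_0|$ exceeds $M$. Each step increases this quantity by more than $20$ in expectation, and it never exceeds $2M$. So the probability that it is still at most $M$ after $r$ steps is at most $2M/(20r)\le1/4$. Hence at least a third of the $r$-subsets of $[h]\setminus A$ meet more than $M$ of the sets $N(u)$ with $u\in I\setminus E_0$. Some such $S$ satisfies \eqref{e.star}, and its completion contradicts the choice of $E_0$. This proves the claim.

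Let $E=E_0\cup E_1$. Describe the edges between $[h]$ and $I$ as in Lemma~\ref{l.reduce}, now using $|Q|\le r$ and the at most $20h$ edges that avoid $A\cup E$. This takes at most $(2\ent(\eps)+o(1))ah+45h\log h$ bits. By Lemma~\ref{l.planted}(i), there are at most $2^{\hh-c_0ah}$ choices for $H$. So the marked graphs with $a>(100/c_0)\log h$ form a negligible set.

For the others, $|E|\le K\log h$, where $K$ depends only on $c_0$. All but $\sqrt\eps h$ vertices of $[h]$ have at most $\sqrt\eps K\log h$ neighbors in $E\setminus Q$. All but $\sqrt\eps h$ vertices of $[h]\setminus A$ have at most $20/\sqrt\eps$ neighbors in $I\setminus E$.

If $\phi>4\sqrt\eps$, then at least $\sqrt\eps h$ vertices outside $A\cup T$ have both properties. They have no rare neighbors. So, for small $\eps$, the number of possibilities for their neighborhoods in $I\setminus Q$ is at most
\[ 2^{\ent(\sqrt\eps)K\log h}\,(1+\log^{14}h)^{20/\sqrt\eps}\le h^{0.01}. \]
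Hence at least $h^{0.95}$ of them share one such neighborhood, which has size at most $0.1\log h$. By Lemma~\ref{l.extra}(i), they include an independent set of size at least $1.7\log h$. This set has at most $r+0.1\log h\le1.6\log h$ neighbors in $I$, contrary to Lemma~\ref{l.complete}.
\end{proof}

We now assume the conclusion of Lemma~\ref{l.fraction}.

\begin{lemma} \label{l.one}
There is $E\subset I$ with $|E|\le2a$ such that every $v\in[h]\setminus A$ has at most one neighbor in $I\setminus E$. Moreover, $|\Aut(G,I)|\le2^{2\sqrt h}$.
\end{lemma}

\begin{proof}
Fix $v\in[h]\setminus A$. Let $P$ consist of the $x\in T\setminus N[v]$ with $\rho(x)\notin N(v)$. This omits at most $4\sqrt\eps h+o(h)\le h/100$ vertices of $[h]\setminus N[v]$. Using the fibers of $\rho$ as a test, we find an independent $r$-set $S\subset P$ that satisfies \eqref{e.star} and on which $\rho$ is injective.

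Let $S\cup\{v\}\cup Z$ be a completion of $S\cup\{v\}$, with $Z\subset A'$. The set $J=\{v\}\cup Z$ has no neighbor in $\rho(S)$. Hence
\[ |N_I(J)|\le|N_I(S\cup\{v\})|-r=|J|, \]
so $J$ is tight. Lemma~\ref{l.confine} with $s=1$ now gives $E$.

An automorphism fixing $[h]$ pointwise permutes vertices of $I$ with equal neighborhoods. By Lemma~\ref{l.berge}, at most $a$ vertices of $I$ have all their neighbors in $A$. The other vertices of $I\setminus E$ have distinct neighborhoods. So these automorphisms together move at most $5a=O(\log h)$ vertices. Combine this with Lemma~\ref{l.extra}(iii).
\end{proof}

We are now ready to finish the count.

\begin{proof}[Proof of Theorem~\ref{t.technical}]
Consider the marked graphs not yet discarded, with $E$ as in Lemma~\ref{l.one}. Each has weight $2^{o(h)}/(h!\,d!)$.

If $a=0$, then $E=\emptyset$, and every vertex of $H$ has exactly one neighbor in $I$. The sets $N(u)$ for $u\in I$ partition $H$, and they are cliques by Lemma~\ref{l.complete}. Thus $G$ is clique-whiskered. So assume $a\ge1$.

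By Lemmas~\ref{l.heavy} and~\ref{l.fraction}, $|Q|\le12\sqrt\eps\log h$. The number of marked graphs with a given $a$ is therefore at most
\[ 2^{\hh-c_0ah}\cdot4^h\cdot2^{12\sqrt\eps h\log h+(2\ent(\eps)+o(1))ah}\cdot(d+1)^h. \]
For $a\ge(\log h)/1000$ and small $\eps$, this is absorbed by the second term of the theorem.

It remains to treat $1\le a<(\log h)/1000$, so that $|E|<(\log h)/500$. For any $u\in I$, fewer than $h^{0.95}$ vertices $v$ satisfy $N_I(v)\subset E\cup\{u\}$. Otherwise Lemma~\ref{l.extra}(i) would contradict Lemma~\ref{l.complete}. Since at most $\log^{14}h$ vertices of $I$ are not rare, it follows that $\phi\le h^{-0.04}$. Lemma~\ref{l.heavy} then gives $Q=\emptyset$.

For $v\in[h]\setminus A$, let $\pi(v)$ be the neighbor of $v$ in $I\setminus E$, when there is one. Take a maximal family of disjoint nonadjacent pairs $\{v,v'\}$ with $\pi(v)=\pi(v')$. It has fewer than $h^{0.95}$ members. Otherwise, by Lemma~\ref{l.extra}(ii), some $q\ge(\log h)/100$ of them would form an independent set of size $2q$ with at most $q+|E|<2q$ neighbors in $I$.

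Fix a matching of $I$ into $[h]$, using Lemma~\ref{l.berge}. Let $X$ consist of the pairs just chosen, the vertices where $\pi$ is undefined, and the partners of the vertices of $E$. Then $A\subset X$ and $|X|\le5h^{0.95}$. On $[h]\setminus X$, the fibers of $\pi$ are cliques of size less than $h^{0.95}$. Let $e'$ be the number of pairs inside these cliques.

Fix $X$, $E$, and the restriction of $\pi$ to $[h]\setminus X$. There are $2^{o(h)}$ choices for $X$ and $E$. By Lemma~\ref{l.planted}(i), there are at most $2^{\hh-e'-c_0ah}$ choices for $H$. Since $Q=\emptyset$, the edges between $[h]$ and $I$ that are not yet known take $(2\ent(\eps)+o(1))ah$ bits. Summing over $a\ge1$, each restriction of $\pi$ accounts for at most
\begin{equation} \label{e.last}
2^{\hh-e'-c_0h/2}
\end{equation}
marked graphs.

If $d<h/\log h$, then $e'\ge(h\log h)/3$ by convexity. There are at most $d^h$ restrictions for each $X$, so these graphs are absorbed by the second term of the theorem.

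If $d\ge h/\log h$, extend the restriction of $\pi$ to a surjection $\pi':[h]\to I$ as follows. If $u\in I$ is not attained on $[h]\setminus X$, then its partner lies in $X$, and we send that partner to $u$. Send the other vertices of $X$, one at a time, to a currently smallest fiber. Then
\[ e(\pi')\le e'+|X|h/d=e'+o(h). \]
The pair $(\pi',X)$ determines the restriction. Summing \eqref{e.last} over $\pi'$ gives at most $2^{-c_0h/3}w(h,d)$, which accounts for the first term.
\end{proof}

\section{Whiskers and Cohen-Macaulay graphs} \label{s.cm}

We now prove the two main results. Recall that, over any field, clique-whiskered graphs are Cohen-Macaulay and Cohen-Macaulay graphs are unmixed.

\begin{theorem} \label{t.height}
There is $c>0$ such that, for large $h$, all but a proportion $2^{-ch}$ of the unmixed graphs of height $h$ are clique-whiskered. Over any field, the number of Cohen-Macaulay graphs of height $h$ is
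\[ (1+o(1))\,\frac{2^{\hh}}{h!}\sum_{\pi}2^{-e(\pi)} \;=\; 2^{\hh-(1+o(1))h\sqrt{2\log h}}, \]
where $\pi$ runs over the partitions of $[h]$.
\end{theorem}

\begin{proof}
Let $W(h)=\sum_dw(h,d)/d!=2^{\hh}\sum_\pi2^{-e(\pi)}$. By Lemma~\ref{l.count} and Stirling's formula,
\begin{equation} \label{e.stirling}
\log\frac{w(h,d)}{h!\,d!}=\hh-d\log d-\frac{h^2}{2d}-h\log\frac hd+O(h).
\end{equation}
For $d<h/\log h$, this is at most $\hh-\Omega(h\log h)$. For larger $d$, write $d=xh/\sqrt{2\log h}$. Then \eqref{e.stirling} equals
\[ \hh-\big(\tfrac12+o(1)\big)(x+1/x)\,h\sqrt{2\log h}. \]
The maximum occurs at $x=1+o(1)$, which gives the stated estimate for $W(h)/h!$.

There are at least $W(h)/h!$ clique-whiskered graphs of height $h$. Sum Theorem~\ref{t.technical} over $d$, and use $\sum_{d\le h}d^h/(h!\,d!)=2^{O(h)}$. The number of other unmixed graphs is then at most
\[ 2^{-ch}W(h)/h!+2^{\hh-ch\log h+O(h)}. \]
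After decreasing $c$, this proves the first assertion.

By Lemma~\ref{l.count} and Burnside's lemma, the number of clique-whiskered graphs is $\frac1{h!}\sum_{(H,\pi)}|\Aut(H,\pi)|$, summed over pairs on $[h]$. Partitions with a block larger than $h/10^4$ contribute $2^{\hh-\Omega(h^2)}$. For every other $\pi$, Lemma~\ref{l.planted}(ii) shows that the mean of $|\Aut(H,\pi)|$ is at most $1+\sum_{t\ge2}h^t2^{-th/15}=1+o(1)$. So the number is $(1+o(1))W(h)/h!$.
\end{proof}

\begin{theorem} \label{t.dim}
There are $c,C>0$ such that, for large $h$ and $Ch/\log h\le d\le h$, all but a proportion $2^{-ch}$ of the unmixed graphs of height $h$ and dimension $d$ are clique-whiskered.
\end{theorem}

\begin{proof}
Let $c$ be as in Theorem~\ref{t.technical}, and take $C=1/c$. By Lemma~\ref{l.count},
\[ w(h,d)\ge d^h\,2^{\hh-(c/2)h\log h-O(h)}. \]
So the second term in Theorem~\ref{t.technical} is smaller than the first. Decrease $c$ to finish.
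\end{proof}

Every property of clique-whiskered graphs now holds for almost all unmixed graphs. We record a few.

\begin{corollary} \label{c.generic}
As $h\to\infty$, almost every unmixed graph $G$ of height $h$ has the following properties.
\begin{enumerate}
\item[(i)] It is vertex decomposable, and Cohen-Macaulay over every field.
\item[(ii)] The $h$-vector of $R/\I(G)$ is the face vector of a flag complex.
\item[(iii)] The ideal $\I(G)$ is a set-theoretic complete intersection.
\item[(iv)] Its dimension is $(1+o(1))h/\sqrt{2\log h}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clique-whiskered graphs satisfy (i) and (ii) by \cite{CN}, and (iii) by \cite{Ma}. Part (iv) follows from \eqref{e.stirling} and the proof of Theorem~\ref{t.height}.
\end{proof}

\begin{corollary} \label{c.vwc}
Fix $0<\beta\le1/2$. As $n\to\infty$, almost every unmixed graph with $n$ vertices and dimension $\lfloor\beta n\rfloor$ is clique-whiskered, hence Cohen-Macaulay. Almost every very well-covered graph on $2h$ vertices is obtained by attaching a whisker to each vertex of a graph on $h$ vertices.
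\end{corollary}

\begin{proof}
Apply Theorem~\ref{t.dim}. When $d=h$, all blocks are singletons.
\end{proof}

The next example shows that the exceptional proportion is no smaller than exponential.

\begin{example} \label{e.sharp}
The four-cycle is unmixed of height two and is not Cohen-Macaulay. Its disjoint union with any unmixed graph of height $h-2$ is thus unmixed of height $h$ and not Cohen-Macaulay. Deleting a vertex from a pair $(H,\pi)$ shows that $W(h)\le h2^{h-1}W(h-1)$. By Theorem~\ref{t.height}, for large $h$, at least a proportion $2^{-2h}$ of the unmixed graphs of height $h$ fail to be Cohen-Macaulay.
\end{example}

Our results do not settle the case in which only the number $n$ of vertices is fixed. By \eqref{e.stirling}, the clique-whiskered graphs on $n$ vertices mostly have dimension near $\sqrt{n/2}$, which is below the range of Theorem~\ref{t.dim}. There, the edges saved by breaking up the cliques could pay for far more than $\log h$ bad vertices, and the argument of Section~\ref{s.whiskers} does not apply. We do not know whether almost every Cohen-Macaulay graph on $n$ vertices is clique-whiskered.

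\end{document}
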